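\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bM}{\mathbf M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}
\title{Long-time bilinear estimates and the growth of Sobolev norms for the cubic NLS on $\R\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
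We prove that the $H^s$ norm of every solution of the defocusing cubic Schr\"odinger equation on $\R\times\T$ is $O(\la t\ra^{\frac{s-1}{5}+})$, for all $s>1$ and data of any size. The best exponent known before was $\frac{s-1}{2}$. The main step is a family of bilinear estimates for the dyadic pieces of the nonlinear solution over a whole interval $[0,T]$. They follow from the interaction Morawetz identity in the unbounded direction after a normal form transformation.
\end{abstract}

{\it $2020$ Mathematics Subject Classification.} 35Q55, 42B37.

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=|u|^2u,\qquad u(0)=u_0\in H^s(\R\times\T),
\end{equation}
where $(x,y)\in\R\times\T$ and $\T=\R/2\pi\Z$. The mass $\int|u|^2$ and the energy $\int\frac12|\nabla u|^2+\frac14|u|^4$ are conserved, and therefore
\begin{equation}\label{H1}
\sup_{t\in\R}\|u(t)\|_{H^1}\le C(\|u_0\|_{H^1}).
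\end{equation}
For $s>1$ the problem is globally well posed in $H^s$, the solution depends continuously on the data on bounded time intervals, and higher regularity persists; see \cite{TT,DY,T}. We ask how fast $\|u(t)\|_{H^s}$ can grow, that is, how fast energy can move to high frequencies.

Polynomial upper bounds go back to Bourgain \cite{B1} and Staffilani \cite{St}. On $\T^2$, Bourgain proved the bound $\la t\ra^{2(s-1)+}$, and the growth is conjectured to be slower than any power of $t$; see \cite{B2}. In the other direction, arbitrarily large finite growth on $\T^2$ was constructed in \cite{CKSTT3}, and infinite cascades are the subject of the recent preprint \cite{Ch}. Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} found unbounded orbits on $\R\times\T^d$ for $2\le d\le4$. On $\R\times\T$ their modified scattering theorem gives bounded norms, but only for small, smooth and localized data; see also \cite{L}.

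For general data on $\R\times\T$, Deng and Yang \cite{DY} obtained the exponent $2(s-1)+$. Takaoka \cite{T} lowered it to $\frac{s-1}{2}+$, which to our knowledge is the best bound so far. Our result is the following.

\begin{theorem}\label{main}
Let $s>1$ and $\delta>0$. There is a constant $C=C(s,\delta,\|u_0\|_{H^s})$ such that the solution of \eqref{NLS} satisfies
\[
\|u(t)\|_{H^s}\le C\la t\ra^{\frac{s-1}{5}+\delta}\qquad\text{for all }t\in\R.
\]
\end{theorem}

\begin{remark}
The bound one would like is $C_\delta\la t\ra^{\delta}$, or a bound independent of $t$. We do not prove either, and we do not claim that $\frac15$ is sharp. Remark \ref{loss} locates the remaining loss.
\end{remark}

In \cite{T}, a modified energy at frequency $N$ changes by $N^{-2+}$ on each unit interval, hence by $N^{-2+}T$ on $[0,T]$. We estimate the change over $[0,T]$ in one step and obtain $N^{-2+}T^{2/5+}$. There are three ingredients.
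\begin{enumerate}
\item The interactions that are resonant in $y$ act on each Fourier mode in $y$ as a real potential. The $x$-derivative of this potential lies in $L^2(\R_t\times\R_x)$.
\item The other interactions are either nonresonant, and are removed by a normal form, or transversal in $x$.
\item The transversal interactions are controlled by bilinear Morawetz norms of the dyadic pieces of $u$. We bound these norms and the energy in a single continuity argument.
\end{enumerate}

Most of the tools have known sources. The high-frequency energy is a variant of the upside-down $I$-method \cite{So,T}, and the resonant decomposition follows \cite{CKSTT2,T}. Normal forms for dispersive equations go back to Shatah \cite{Sh}. Interaction Morawetz estimates originate in \cite{CKSTT1}. The one-dimensional bilinear identity is due to Planchon and Vega \cite{PV} and to Colliander, Grillakis and Tzirakis \cite{CGT2}; for product spaces see \cite{TV}, and for frequency-truncated solutions see \cite{CGT1}. The idea of bootstrapping translated, frequency-localized Morawetz bounds together with normal forms is taken from Ifrim and Tataru \cite{IT}, who treat small data on the line. Su and Zhao \cite{SZ} use whole-interval bilinear bounds in the $I$-method on $\R^3$. Long-time linear estimates were applied to norm growth on three-dimensional waveguides in \cite{DDMYY}. Apart from the well-posedness recalled above, the proof is self-contained.

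Section \ref{s2} fixes notation. Section \ref{s3} contains the Morawetz identity and two bilinear lemmas. In Section \ref{s4} we decompose the nonlinearity and estimate the energy increment. Theorem \ref{main} is proved in Section \ref{s5}.

\section{Notation}\label{s2}

By approximation we assume $u_0\in H^\infty$, which justifies all differentiations and dyadic expansions. Implicit constants may depend on $s$, on $\|u_0\|_{H^s}$ and on the number $\eps$ of Section \ref{s5}. Norms in time are taken over an interval $I=[0,T']$, and no constant depends on $I$.

We give $\T$ total measure one, write $f=\sum_{\eta\in\Z}f^\eta(x)e^{i\eta y}$, and regard $f(x)$ as a sequence. Thus $|f|_r$ is its $\ell^r$ norm and $\la f,g\ra=\sum_\eta f^\eta\overline{g^\eta}$; both are functions of $x$. We write $\|f\|$ for the norm of $L^2(\R\times\T)$ and put
\[
\rho_f=|f|_2^2,\qquad j_f=2\IM\la f_x,f\ra,\qquad \lambda_f=\sup_x\rho_f,\qquad \|f\|_*=\sup_x|f|_1 .
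\]
The last is an algebra norm dominating the $L^\infty$ norm. Frequencies are denoted by $\zeta=(\xi,\eta)\in\R\times\Z$. If $f$ has frequencies $|\zeta|\lesssim M$, then
\begin{equation}\label{bern}
\lambda_f\lesssim M\|f\|^2,\qquad \|f\|_*^2\lesssim M\lambda_f .
\end{equation}

Fix a smooth even function $\varphi$, with $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\psi_D(r)=\varphi(r/D)-\varphi(2r/D)$. The projection $P_1$ has symbol $\varphi(|\zeta|)$, and $P_M$ has symbol $\psi_M(|\zeta|)$ for $M=2,4,\dots$. We write $u_M=P_Mu$. In the variable $x$ alone, $\Pi_D$ has symbol $\varphi(\xi/D)$. The symbol of $Q_D=\Pi_{2D}-\Pi_{D/4}$ equals $1$ on the support of $\psi_D$. Translation by $h$ in $x$ is denoted by $\tau_h$.

Let $f\otimes\bar g$ be the matrix $(f^\eta\overline{g^{\eta'}})_{\eta,\eta'}$, and let $S$ be the trace class. Define the symmetric quantities
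\[
X(f,g)=\sup_h\|\partial_x(\tau_hf\otimes\bar g)\|_{L^2_{t,x}S},\qquad
X_D(f,g)=D\sup_h\|Q_D(\tau_hf\otimes\bar g)\|_{L^2_{t,x}S}.
\]
Then $X_D\lesssim X$. The matrix in the definition of $X$ has rank at most two, so there the trace and Hilbert--Schmidt norms are equivalent.

The operators $P_M$ and $\Pi_D$ have the form $f^\eta\mapsto\int k(h,\eta)\tau_hf^\eta\,d\nu(h)$ with $|k|\le1$ and $\nu(\R)\lesssim1$. So does $M^{-1}\partial_x$ on functions with $|\xi|\lesssim M$. Hence these operators are bounded for all the norms above, including each argument of $X$ and $X_D$. We use this without comment.

Since $|\partial_x\rho_f|\le\|\partial_x(f\otimes\bar f)\|_S$ and $\lambda_f^{3/2}\le\frac32\int\rho_f^{1/2}|\partial_x\rho_f|\,dx$, we have
\begin{equation}\label{L3}
\|\lambda_f\|_{L^3_t}\lesssim\|f\|_{L^\infty_tL^2}^{2/3}\,X(f,f)^{2/3}.
\end{equation}

For a symbol $\sigma$ on $\{\zeta_1-\zeta_2+\zeta_3=\zeta_4\}$, let $\cT(\sigma;f_1,f_2,f_3)$ be the trilinear multiplier with output frequency $\zeta_4$, normalized by $\cT(1;f_1,f_2,f_3)=f_1\bar f_2f_3$. Put
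\[
\Lambda(\sigma;f_1,\dots,f_4)=\int\la\cT(\sigma;f_1,f_2,f_3),f_4\ra\,dx .
\]
We write $p=(p_1,p_2)=\zeta_1-\zeta_2=\zeta_4-\zeta_3$ and $q=(q_1,q_2)=\zeta_1-\zeta_4=\zeta_2-\zeta_3$. The resonance function is
\[
\Omega=|\zeta_1|^2-|\zeta_2|^2+|\zeta_3|^2-|\zeta_4|^2=2(p_1q_1+p_2q_2).
\]
Let $[\sigma]$ be the infimum of the masses of positive measures $\nu$ on $\R^3$ for which
\begin{equation}\label{rep}
\sigma=\int e^{ih\cdot(\xi_1,\xi_2,\xi_3)}k(h,\eta_1,\eta_2,\eta_3)\,d\nu(h),\qquad|k|\le1 .
\end{equation}
This norm is submultiplicative. It is $O(1)$ if $\sigma$ is a bump function adapted to a box in some linear forms of the $\xi_j$, uniformly in the $\eta_j$. No regularity in the $\eta_j$ is needed. When the arguments are frequency localized, we modify $\sigma$ freely away from their supports. By Young's inequality in $\eta$, for any indices $a\ne b$,
\begin{equation}\label{hold}
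\|\cT(\sigma;f_1,f_2,f_3)\|\le[\sigma]\|f_a\|\prod_{j\ne a}\|f_j\|_*,\qquad
|\Lambda(\sigma;f_1,\dots,f_4)|\le[\sigma]\|f_a\|\|f_b\|\prod_{j\ne a,b}\|f_j\|_* .
\end{equation}

\section{Bilinear Morawetz estimates}\label{s3}

We begin with the interaction identity in the presence of forcing. Put $\alpha_f=\operatorname{sgn}*\rho_f$ and $\beta_f=\operatorname{sgn}*j_f$, with convolution in $x$.

\begin{lemma}\label{mor}
Let $f,g\in C^1(I;H^\infty)$, $F=(i\partial_t+\Delta)f$ and $G=(i\partial_t+\Delta)g$. Then
\[
\frac d{dt}\int(\alpha_gj_f+\alpha_fj_g)\,dx=8\int\|\partial_x(f\otimes\bar g)\|_{HS}^2\,dx+\cE(f,F;g)+\cE(g,G;f),
\]
where
\[
\cE(f,F;g)=2\int\alpha_g\RE\big(\la F,f_x\ra-\la F_x,f\ra\big)-\beta_g\IM\la F,f\ra\,dx .
\]
If $F^\eta=V^\eta f^\eta$ with $V^\eta$ real, then $\cE(f,F;g)=-2\int\alpha_g\sum_\eta\partial_xV^\eta|f^\eta|^2dx$. If $F=|f|^2f$, then $\cE(f,F;g)\ge2\int\rho_g\rho_f^2\,dx$.
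\end{lemma}

\begin{proof}
The local conservation laws are
\begin{align*}
\partial_t\rho_f+\partial_xj_f&=2\IM\la F,f\ra,\\
\partial_tj_f+\partial_x\big(4|f_x|_2^2-\partial_x^2\rho_f\big)&=2\RE\big(\la F,f_x\ra-\la F_x,f\ra\big).
\end{align*}
We use $\partial_x\alpha_g=2\rho_g$ and $\int\alpha_fj_g=-\int\beta_g\rho_f$. The terms containing $F$ or $G$ give the two errors. The others add up to
\[
\int8\rho_g|f_x|_2^2+8\rho_f|g_x|_2^2+4\partial_x\rho_f\,\partial_x\rho_g-4j_fj_g\,dx .
\]
Expanding the square shows that the integrand is $8\|f_x\otimes\bar g+f\otimes\bar g_x\|_{HS}^2$. The formula for a potential is immediate. If $F=|f|^2f$, the error is $-\int\alpha_g\,\partial_x\!\int|f|^4dy\,dx=2\int\rho_g\int|f|^4dy\,dx$, and $\int|f|^4dy\ge\rho_f^2$.
\end{proof}

\begin{lemma}\label{decay}
The solution of \eqref{NLS} satisfies $X(u,u)+\|\lambda_u\|_{L^{5/2}_t}+\|\lambda_u\|_{L^\infty_t}\lesssim1$.
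\end{lemma}

\begin{proof}
Apply Lemma \ref{mor} to $\tau_hu$ and $u$. The functional is bounded by \eqref{H1}, and both errors are nonnegative. This bounds $X(u,u)$ and, for $h=0$, also $\iint\rho_u^3$. It remains to note that $\lambda_u^{5/2}\le\frac52\int\rho_u^{3/2}|\partial_x\rho_u|\,dx$ and $\lambda_u\le2\|u\|\|u_x\|$.
\end{proof}

The next lemma allows us to absorb the weights $\alpha_g$ and $\beta_g$ into a bilinear norm.

\begin{lemma}\label{weight}
For a bounded function $\phi(t,x)$ and any $D>0$,
\[
X_D(\phi f,g)\lesssim\|\phi\|_{L^\infty}X(f,g)+\|\Pi_{8D}\phi_{xx}\|_{L^2_{t,x}}\|f\|_{L^\infty_tL^2}\|g\|_{L^\infty_tL^2}.
\]
\end{lemma}

\begin{proof}
Let $W=f\otimes\overline{\tau_hg}$ and $W'=\Pi_{D/16}W$. We have $\|W-W'\|_{L^2S}\lesssim D^{-1}X(f,g)$, which gives the first term. In $Q_D(\phi W')$ we may replace $\phi$ by $(\Pi_{8D}-\Pi_{D/16})\phi$, whose $L^2$ norm is $O(D^{-2}\|\Pi_{8D}\phi_{xx}\|_{L^2})$. Finally, $\|W'\|_{L^\infty_xS}\lesssim D\|W\|_{L^1_xS}\le D\|f\|\|g\|$.
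\end{proof}

For $\Sigma\subset\{\eta_1-\eta_2+\eta_3=\eta_4\}\subset\Z^4$, let $n(\Sigma)$ be the best constant in the inequality $\sum_\Sigma\prod_j|a_j(\eta_j)|\le n(\Sigma)\prod_j\|a_j\|_{\ell^2}$. For $L\ge1$,
\begin{equation}\label{count}
n(\Sigma)\lesssim L\quad\text{if, on $\Sigma$, two fixed $\eta_j$ are $O(L)$, or }\min(|p_2|,|q_2|)\lesssim L .
\end{equation}
In the first case, put those two sequences in $\ell^1$. In the second, use Cauchy--Schwarz for each fixed $p_2$, or each fixed $q_2$.

\begin{lemma}\label{quad}
Let $\sigma$ be supported where $D/2\le|q_1|\le2D$ and $(\eta_j)\in\Sigma$. Then
\[
\int_I|\Lambda(\sigma;f_1,\dots,f_4)|\,dt\le[\sigma]\,n(\Sigma)\,D^{-2}X_D(f_1,f_4)X_D(f_2,f_3).
\]
The same holds with $p_1$ in place of $q_1$ and the pairs $(f_1,f_2)$, $(f_3,f_4)$.
\end{lemma}

\begin{proof}
Multiply $\sigma$ by $1_\Sigma$ and by the square of the symbol of $Q_D$ at $q_1$; this does not change $\sigma$. Insert \eqref{rep}. For fixed $h$ the form is bounded by $\int\sum_\Sigma|A_{\eta_1\eta_4}||A'_{\eta_2\eta_3}|\,dx$, where $A=Q_D(f_1\otimes\bar f_4)$ and $A'=Q_D(f_2\otimes\bar f_3)$, with the $f_j$ translated. By the singular value decomposition, the sum is at most $n(\Sigma)\|A\|_S\|A'\|_S$. Conclude by Cauchy--Schwarz in $(t,x)$.
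\end{proof}

\section{Reduction of the equation and of the energy}\label{s4}

Let $N\ge2$ and $Z\ge1$ be parameters, to be chosen in Section \ref{s5}. Set
\[
m_M=(1+M/N)^{s-1},\qquad c_M=(Mm_M)^{-1},\qquad Z_M=Z(1+M/N)^{3/2},
\]
\[
\Theta(M,K)=\Theta(K,M)=c_M\min\{1,c_K(M/K)^{9/10}\}\quad\text{for }1\le K\le M .
\]
Note that $\Theta(M,K)\ge c_Mc_K$. We write $A\lessapprox B$ if $A\lesssim(\log NM)^CB$, where $M\ge1$ is the largest frequency parameter in the formula.

Throughout this section we assume that $\|u_M(t)\|\lesssim c_M$ for all $M$ and all $t\in I$. Put $\cN=|u|^2u$ and
\[
\mu(t)=\Big(\sum_M(M\lambda_{u_M}(t))^{1/2}\Big)^2 .
\]
By \eqref{bern},
\begin{equation}\label{mu}
\lambda_u\le\|u\|_*^2\lesssim\mu\lesssim(\log N)^2,\quad\lambda_{u_M}\le\frac\mu M,\quad\|\cN\|_*\lesssim\mu^{3/2},\quad\|P_M\cN\|\lesssim c_M\mu .
\end{equation}
For the last bound, note that one factor of $\cN$ must have frequency $\gtrsim M$.

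The interactions with $p_2q_2=0$ form a real potential:
\[
\cT(1_{p_2q_2=0};u,u,u)=Vu,\qquad(Vu)^\eta=V^\eta u^\eta,\qquad V^\eta=2\rho_u-|u^\eta|^2 .
\]
Since $|\partial_xV^\eta|\le3\|\partial_x(u\otimes\bar u)\|_S$, Lemma \ref{decay} gives
\begin{equation}\label{V}
\big\|\sup_\eta|\partial_xV^\eta|\big\|_{L^2_{t,x}}\lesssim1 .
\end{equation}

To split the other interactions, localize the four frequencies to dyadic sizes $\bM=(M_1,\dots,M_4)$, and let $M^*=\max M_j$. We consider only nonempty interactions, so at least two of the $M_j$ are comparable to $M^*$. Call $\bM$ \emph{diagonal} if $\min M_j>2^{-5}M^*$. If $\bM$ is not diagonal, then
\begin{equation}\label{pq}
|p|+|q|\gtrsim M^* .
\end{equation}
Call $\bM$ \emph{one-sided} if $\max(M_1,M_3)$ or $\max(M_2,M_4)$ is at most $2^{-5}M^*$. In that case $|\Omega|\ge(M^*)^2/5$. On each block $\bM$ we write
\begin{equation}\label{split}
1=1_{p_2q_2=0}+\Omega\,b_\bM+r_\bM
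\end{equation}
as follows. If $\bM$ is one-sided, let $b_\bM=1_{p_2q_2\ne0}/\Omega$ and $r_\bM=0$. Otherwise let $\chi_{1/4}=\varphi(4\,\cdot)$ and $\chi_D=\psi_D$ for dyadic $D\ge\frac12$, and put
\[
b_\bM=\sum_{D_1,D_2}\chi_{D_1}(p_1)\chi_{D_2}(q_1)\frac{1_{|p_2q_2|\ge8D_1D_2}}{\Omega},\qquad r_\bM=\sum_{D_1,D_2}r_{D_1,D_2},
\]
\[
r_{D_1,D_2}=\chi_{D_1}(p_1)\chi_{D_2}(q_1)1_{1\le|p_2q_2|<8D_1D_2}.
\]
The sums run over dyadic $\frac14\le D_1,D_2\lesssim M^*$. Since $r_{1/4,1/4}=0$, every resonant piece has $|p_1|$ or $|q_1|$ comparable to $\max(D_1,D_2)\ge\frac12$.

On each piece of $b_\bM$ we have $|p_1q_1|\le\frac12|p_2q_2|$. Hence this piece, multiplied by $p_2q_2$, is a bump function in $(p_1,q_1)$. We also have $|p_2q_2|\gtrsim|p|+|q|$ there. In the one-sided case, $(M^*)^2/\Omega$ extends to a bump function at scale $M^*$. With \eqref{pq}, we obtain in all cases
\begin{equation}\label{b}
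[p_1q_1b_\bM]+[p_2q_2b_\bM]\lessapprox1,\qquad\text{and}\qquad[b_\bM]\lessapprox1/M^*\ \text{ if $\bM$ is not diagonal.}
\end{equation}

Define the cubic correction and the quintic remainder by
\[
\cB_M(f_1,f_2,f_3)=\sum_{\bM:\,M_4=M}P_M\cT(b_\bM;P_{M_1}f_1,P_{M_2}f_2,P_{M_3}f_3),
\]
\[
B_M=\cB_M(u,u,u),\qquad U_M=\cB_M(\cN,u,u)-\cB_M(u,\cN,u)+\cB_M(u,u,\cN).
\]
By \eqref{NLS},
\begin{equation}\label{nf}
(i\partial_t+\Delta)B_M=\sum_{\bM:\,M_4=M}P_M\cT(\Omega b_\bM;u_{M_1},u_{M_2},u_{M_3})+U_M .
\end{equation}

\begin{lemma}\label{nonres}
At each time, $\|B_M\|\lessapprox c_M\mu/M$ and $\|U_M\|\lessapprox c_M\mu^2/M$.
\end{lemma}

\begin{proof}
If $\bM$ is not diagonal, apply \eqref{hold} with an input of frequency $\sim M^*$ in $L^2$. By \eqref{mu} and \eqref{b}, the contributions are $\lessapprox c_{M^*}\mu/M^*$ and $\lessapprox c_{M^*}\mu^2/M^*$. These sum over $M^*\ge M$.

If $\bM$ is diagonal, fix $(p_2,q_2)$. Each component of the output then involves one component of each input, so its $\ell^2$ norm is controlled by the product of the three $\ell^2$ norms. By \eqref{b} and the bound $\sum_{1\le|p_2|,|q_2|\lesssim M}|p_2q_2|^{-1}\lessapprox1$, we get
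\[
\|\cT(b_\bM;f_1,f_2,f_3)\|\lessapprox\|f_a\|\prod_{j\ne a}\lambda_{f_j}^{1/2}
\]
for any $a$. Place $\cN$, if it is present, in $L^2$, and use $\lambda_{u_{M_j}}\lesssim\mu/M$.
\end{proof}

\begin{lemma}\label{res}
Let $\bM$ not be one-sided, let $D=\max(D_1,D_2)$, and let $f_j$ have its frequencies in the support of the symbol of $P_{M_j}$. Suppose that
\[
X_D(f_1,f_j)X_D(f_3,f_k)\le\kappa\,\Theta(M_1,M_j)\Theta(M_3,M_k)\qquad\text{for }\{j,k\}=\{2,4\}.
\]
Then every symbol $\sigma$ supported in the support of $r_{D_1,D_2}$ satisfies
\[
\int_I|\Lambda(\sigma;f_1,\dots,f_4)|\,dt\lesssim[\sigma]\,\kappa\,c_{M^*}^2\min\Big\{\frac1{D_1D_2},\frac1{(M^*)^{21/20}}\Big\}.
\]
\end{lemma}

\begin{proof}
Write $M=M^*$ and $P=\min(D_1,D_2)$, and let $\Sigma$ be the set of $(\eta_j)$ that occur. By Lemma \ref{quad}, it suffices to bound $n(\Sigma)D^{-2}$ times the product of the two factors $\Theta$.

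If $\bM$ is diagonal, that product is $O(c_M^4)=O(c_M^2M^{-2})$. Moreover $\min(|p_2|,|q_2|)\lesssim D$, so $n(\Sigma)\lesssim D$. This gives $c_M^2M^{-2}$, which suffices.

Suppose that $\bM$ is not diagonal. Since it is not one-sided, one odd and one even index carry frequency $\sim M$. Let $L$ be the larger frequency of the other two indices. The difference of the corresponding $\zeta_j$ is $\pm p$ or $\pm q$, so $P\lesssim L$.

If the two high indices are paired with each other, the product of the factors $\Theta$ is $O(c_M^2c_L)$. Otherwise it is $O(c_M\cdot c_Mc_L(M/L)^{9/10})$. In both cases it is $O(c_M^2L^{-1}(M/L)^{9/10})$.

We claim that
\[
n(\Sigma)\lesssim LD/M,\qquad D\gtrsim M/L,\qquad D\gtrsim M^{1/2}.
\]
If $D\gtrsim M$, this follows from the first case of \eqref{count}. If $D\ll M$, then $\max(|p_2|,|q_2|)\gtrsim M$ by \eqref{pq}. Hence $1\le\min(|p_2|,|q_2|)\lesssim PD/M$, and the claim follows from the second case of \eqref{count} and $P\lesssim\min(L,D)$.

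The quantity to be bounded is therefore $O(c_M^2\Gamma)$, with $\Gamma=(DM)^{-1}(M/L)^{9/10}$. Finally,
\[
PD\,\Gamma\lesssim(L/M)^{1/10}\le1,\qquad\Gamma\lesssim M^{-1}D^{-1/10}\lesssim M^{-21/20}.\qedhere
\]
\end{proof}

We now introduce the energy. Let $H_0\ge0$ be smooth and even, zero on $[-1,1]$, and equal to $|r|^{2s}$ for $|r|\ge2$. Put $H(r)=N^2H_0(r/N)$ and
\[
E_N[u]=\sum_\eta\int\big(H(\xi)+H(\eta)\big)|\widehat u(\xi,\eta)|^2\,d\xi,
\]
where $\widehat u$ is the unitary Fourier transform. The weight is additive rather than radial. This makes the symbol of $dE_N/dt$ divisible by $\Omega$ on the set $p_2q_2=0$.

\begin{lemma}\label{energy}
If $X(u_M,u_K)\lesssim\Theta(M,K)Z_{M+K}^{1/2}$ for all $M,K$, then for $t\in I$,
\[
|E_N[u](t)-E_N[u](0)|\lesssim(\log N)^CN^{-2}\big(Z+\|\mu\|_{L^2_t}^2\big).
\]
\end{lemma}

\begin{proof}
By symmetrization, $\frac d{dt}E_N[u]=-\frac12\IM\Lambda(\sigma;u,u,u,u)$, where
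\[
\sigma=\sum_{j=1}^4(-1)^{j+1}\big(H(\xi_j)+H(\eta_j)\big)=\sigma_xp_1q_1+\sigma_yp_2q_2 .
\]
Here $\sigma_x=\int_0^1\!\int_0^1H''(\xi_3+\theta p_1+\theta'q_1)\,d\theta\,d\theta'$, and $\sigma_y$ is defined in the same way with $\eta_3,p_2,q_2$.

Fix a block $\bM$ and write $M=M^*$. The block contributes only if $M\ge N/2$. On it we may replace $H''$ by $H''\varphi(\cdot/2M)$. By dyadic decomposition, the Fourier transform of this function has $L^1$ norm $O(m_M^2)$. Hence $[\sigma_x]+[\sigma_y]\lesssim m_M^2$. By \eqref{split} and \eqref{b},
\[
\sigma=\Omega\sigma_0+\sigma r_\bM,\qquad\sigma_0=\tfrac12\sigma_x1_{p_2q_2=0}+\sigma b_\bM,\qquad[\sigma_0]\lessapprox m_M^2 .
\]

The term $\Lambda(\Omega\sigma_0;u_{M_1},\dots,u_{M_4})$ equals $i\frac d{dt}\Lambda(\sigma_0;u_{M_1},\dots,u_{M_4})$, up to four terms in which one $u_{M_j}$ is replaced by $P_{M_j}\cN$. Apply \eqref{hold} with the two highest frequencies in $L^2$, and use \eqref{mu}. The time integral is
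\[
\lessapprox m_M^2c_M^2\big(\|\mu\|_{L^\infty_t}+\|\mu\|_{L^2_t}^2\big)\lessapprox M^{-2}\big(1+\|\mu\|_{L^2_t}^2\big).
\]

For the resonant part, $[\sigma r_{D_1,D_2}]\lesssim m_M^2D_1D_2$. Lemma \ref{res} with $\kappa\sim Z_M$ bounds each piece by $m_M^2c_M^2Z_M=M^{-2}Z_M$. For given $M$, the number of blocks and pieces is at most a power of $\log 2M$. Summing over $M\ge N/2$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Fix $0<\eps<1/100$. For large $T$ put
\[
N=T^{1/5+\eps},\qquad Z=T^{2/5+\eps}.
\]
We have $Z_M\ge Z(M/N)^{1+\eps}\ge T^{1/6}M^{1+\eps}$ and $(1+M/N)^{-1}\le T/M$. It follows that, for all $M\ge1$,
\begin{equation}\label{gain}
M+T^{1/3}Z_M^{1/6}+T^{2/5+\eps/3}\lesssim(TM)^{-\eps/3}Z_M .
\end{equation}

\begin{proposition}\label{boot}
There is $T_0=T_0(s,\eps,\|u_0\|_{H^s})$ with the following property. Let $T\ge T_0$ and $I=[0,T']\subset[0,T]$. Suppose that, for all dyadic $1\le L\le M$,
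\begin{align}
\sup_IE_N[u]&\le1,\label{h0}\\
X(u_M,u)&\le c_MZ_M^{1/2},\label{h1}\\
X(u_M,u_L)&\le c_Mc_L(M/L)^{9/10}Z_M^{1/2}.\label{h2}
\end{align}
Then the same three bounds hold with their right-hand sides halved.
\end{proposition}

\begin{proof}
By \eqref{H1} and \eqref{h0} we have $\|u_M\|\lesssim c_M$, so Section \ref{s4} applies. By \eqref{h1} and \eqref{h2},
\begin{equation}\label{theta}
X(u_M,u_K)\lesssim\Theta(M,K)Z_{M+K}^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 1: decay of $\mu$, and the energy.}
By \eqref{L3} and \eqref{h2}, $\|\lambda_{u_M}\|_{L^3}\lesssim c_M^2Z_M^{1/3}$. Also $\lambda_{u_M}\lesssim\lambda_u$. Lemma \ref{decay} and H\"older's inequality in time therefore give
\[
\|M\lambda_{u_M}\|_{L^3}\lesssim\min\Big\{M,\frac{Z_M^{1/3}}M\Big\},\qquad
\|M\lambda_{u_M}\|_{L^2}\lesssim\min\Big\{MT^{1/10},\frac{T^{1/6}Z_M^{1/3}}M\Big\}.
\]
Sum the square roots, splitting the sums at $M=Z^{1/6}$ and at $M=T^{1/30}Z^{1/6}$ respectively. Both values are below $N$, and all the sums are geometric. We obtain
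\begin{equation}\label{mu2}
\|\mu\|_{L^3_t}\lesssim Z^{1/6},\qquad\|\mu\|_{L^2_t}^2\lesssim T^{4/15}Z^{1/3}=T^{2/5+\eps/3}.
\end{equation}
Lemma \ref{energy} now yields
\[
\sup_IE_N[u]\lesssim N^{2-2s}\|u_0\|_{H^s}^2+(\log T)^CT^{-\eps}.
\]
This improves \eqref{h0} for large $T$.

\medskip\noindent\emph{Step 2: the corrected pieces.}
Put $v_M=u_M-B_M$. By Lemma \ref{nonres}, \eqref{bern} and \eqref{mu}, we have $\lambda_{B_M}\lessapprox c_M^2\mu^2/M\lessapprox c_M^2\mu$. Hence, for $f\in\{u_M,v_M\}$,
\begin{equation}\label{f}
\|f\|\lessapprox c_M,\qquad\|\lambda_f\|_{L^3_t}\lessapprox c_M^2Z_M^{1/3},\qquad\|f\|_{L^4_{t,x}\ell^2}^2\lessapprox c_M^2T^{1/3}Z_M^{1/6}.
\end{equation}
The last bound follows from the first two, since $\int\rho_f^2\,dx\le\|f\|^2\lambda_f$.

For $g\in\{u_K,v_K\}$, the Leibniz rule and H\"older's inequality give
\begin{equation}\label{XB}
X(B_M,g)\lesssim(M+K)\big\|\,\|B_M\|\big\|_{L^3_t}\|\lambda_g\|_{L^3_t}^{1/2}\lessapprox\Big(1+\frac KM\Big)c_Mc_KZ_K^{1/3}.
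\end{equation}
Similarly,
\begin{equation}\label{XBu}
X(B_M,u)\lesssim\big\|M\|B_M\|\lambda_u^{1/2}+\lambda_{B_M}^{1/2}\|u_x\|\big\|_{L^2_t}\lessapprox c_M\|\mu\|_{L^2_t}.
\end{equation}
From \eqref{theta} and \eqref{XB} we deduce
\begin{equation}\label{Xv}
X(v_M,u_K)\lessapprox\Big(1+\frac KM\Big)\Theta(M,K)Z_{M+K}^{1/2},\qquad X(v_M,v_M)\lessapprox c_M^2Z_M^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 3: the equation for $v_M$.}
Let $V_M^\eta=\Pi_{M/8}V^\eta$ and $\tilde u_M=\sum_{M/4\le K\le4M}u_K$. By the frequency supports, $[P_M,V_M]u=[P_M,V_M]\tilde u_M$. Thus \eqref{split} and \eqref{nf} give
\[
F_M:=(i\partial_t+\Delta)v_M=V_Mv_M+G_M+R_M,
\]
where
\begin{align*}
G_M&=[P_M,V_M]\tilde u_M+V_MB_M-U_M,\\
R_M&=P_M\big((V-V_M)u\big)+\sum_{\bM:\,M_4=M}P_M\cT(r_\bM;u_{M_1},u_{M_2},u_{M_3}).
\end{align*}
Every term has frequency $O(M)$. Below, $v'$ stands for $v_M$ or $M^{-1}\partial_xv_M$, and likewise $G'$ and $R'$.

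For each $\eta$, the kernel of $P_M$ in $x$ is $O(M\la Mh\ra^{-3})$. The fundamental theorem of calculus and \eqref{V} then give
\[
\|[P_M,V_M]\tilde u_M\|_{L^{4/3}_{t,x}\ell^2}\lesssim M^{-1}\|\tilde u_M\|_{L^4_{t,x}\ell^2}.
\]
Since $|V_M^\eta|\lesssim\mu$, Lemma \ref{nonres} gives $\|V_MB_M-U_M\|_{L^1_tL^2}\lessapprox M^{-1}c_M\|\mu\|_{L^2_t}^2$. Using \eqref{V} and \eqref{f}, we conclude that
\begin{equation}\label{G}
\iint\sup_\eta|\partial_xV_M^\eta|\,\rho_{v_M}+M\iint|G'|_2|v'|_2\lessapprox c_M^2\big(T^{1/3}Z_M^{1/6}+\|\mu\|_{L^2_t}^2\big).
\end{equation}

\medskip\noindent\emph{Step 4: the transversal terms.}
Call a real function $\phi(t,x)$ \emph{$K$-admissible} if
\[
\|\phi\|_{L^\infty}\lessapprox1\quad\text{and}\quad\|\Pi_D\phi_{xx}\|_{L^2_{t,x}}\lessapprox Z_{K+D}^{1/2}\quad\text{for all }D\ge1 .
\]
This notion is invariant under translations. We claim that for such $\phi$,
\begin{equation}\label{R}
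\Big|\iint\phi\,\la R',v'\ra\,dx\,dt\Big|\lessapprox c_M^2Z_{K+M}M^{-21/20}.
\end{equation}

The integral is a sum of forms $\Lambda$ with arguments $u_{M_1},u_{M_2},u_{M_3},f_4$, where $f_4$ is $P_M(\phi v')$ or $-M^{-1}\partial_xP_M(\phi v')$. By Lemma \ref{weight} and \eqref{Xv}, for $\frac14\le D\lesssim M^*$,
\begin{equation}\label{f4}
X_D(f_4,u_{M_j})\lessapprox\Big(1+\frac{M_j}M\Big)\Theta(M,M_j)Z_{K+M^*}^{1/2}.
\end{equation}

For the terms containing $r_\bM$, apply Lemma \ref{res} with $\kappa\lessapprox(M^*/M)Z_{K+M^*}$. Each block contributes
\[
\lessapprox(M^*/M)\,c_{M^*}^2Z_{K+M^*}(M^*)^{-21/20}.
\]

The term $(V-V_M)u$ has the symbol $\sum_{D\ge M/4}\psi_D(p_1)\big(2\cdot1_{p_2=0}-1_{p_2=q_2=0}\big)$. Apply Lemma \ref{quad} with the pairs $(1,2)$ and $(3,4)$. Here $n(\Sigma)\lesssim1$ because $p_2=0$. Also $M_3\lesssim D$ because $\zeta_3=\zeta_4-p$. Since two of the frequencies are comparable to $M^*$, we have $\Theta(M_1,M_2)\Theta(M_3,M)\lesssim c_{M^*}^2$. By \eqref{theta} and \eqref{f4}, each block contributes
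\[
\lessapprox\sum_{D\ge M/4}D^{-2}\,\frac DM\,c_{M^*}^2Z_{K+M^*}\lesssim M^{-2}c_{M^*}^2Z_{K+M^*}.
\]

We have $c_{M^*}\le(M/M^*)c_M$ and $Z_{K+M^*}\le(M^*/M)^{3/2}Z_{K+M}$. Hence both bounds sum geometrically over $M^*\ge M$, and \eqref{R} follows.

\medskip\noindent\emph{Step 5: the Morawetz errors.}
Suppose that $\alpha_g/A$ and $\beta_g/A'$ are $K$-admissible. Combining Lemma \ref{mor}, \eqref{G} and \eqref{R} with \eqref{gain} and \eqref{mu2}, we obtain
\begin{equation}\label{err}
\Big|\int_I\cE(v_M,F_M;g)\,dt\Big|\lessapprox\Big(A+\frac{A'}M\Big)c_M^2Z_{K+M}\Big(\big(T(K+M)\big)^{-\eps/3}+M^{-1/20}\Big).
\end{equation}
We verify the hypothesis for two choices of $g$, using $\partial_x^2\alpha_g=2\partial_x\rho_g$ and $\partial_x^2\beta_g=2\partial_xj_g$.

If $g$ is a translate of $v_K$, it holds with $A=c_K^2$ and $A'=Kc_K^2$. Indeed, the bounds in $L^\infty$ follow from \eqref{f}. Moreover $\|\partial_x\rho_g\|_{L^2}\le X(v_K,v_K)$ and $\|\partial_xj_g\|_{L^2}\lesssim KX(v_K,v_K)$, so \eqref{Xv} applies.

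If $g$ is a translate of $u$, it holds with $A=A'=K=1$. The bounds in $L^\infty$ follow from \eqref{H1}, and $\|\partial_x\rho_u\|_{L^2}\lesssim1$ by Lemma \ref{decay}. For the momentum,
\[
\|\Pi_D\partial_xj_u\|_{L^2}\lesssim\sum_{K_1,K_2}K_1X(u_{K_1},u_{K_2}),
\]
where only the pairs with $K_1,K_2\lesssim D$ or $K_1\sim K_2$ occur. By \eqref{theta}, a pair of the first kind contributes $O(Z_D^{1/2})$. The pairs of the second kind contribute $\sum_{K_1}K_1^{-1}Z_{K_1}^{1/2}\lesssim Z^{1/2}$.

\medskip\noindent\emph{Step 6: conclusion.}
If $M\le T^{1/10}$, the left-hand sides of \eqref{h1} and \eqref{h2} are $O(1)$ by Lemma \ref{decay}. The right-hand sides are $\gtrsim M^{-2}Z^{1/2}\ge T^{\eps/2}$, so there is nothing to prove. From now on let $M>T^{1/10}$. Then $M^{-1/20}\le(TM)^{-\eps/3}$.

Apply Lemma \ref{mor} to $v_M$ and $\tau_hu$. The functional is $\lessapprox Mc_M^2$. The error generated by the nonlinearity of $u$ is nonnegative and can be dropped. By \eqref{err} and \eqref{gain},
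\[
X(v_M,u)^2\lessapprox(TM)^{-\eps/3}c_M^2Z_M .
\]
By \eqref{XBu}, \eqref{mu2} and \eqref{gain}, the same bound holds for $X(B_M,u)^2$. The power of $TM$ absorbs the logarithms uniformly in $M$, so \eqref{h1} is improved for large $T$.

Next apply Lemma \ref{mor} to $v_M$ and $\tau_hv_L$. The functional is $\lessapprox Mc_M^2c_L^2$. Using \eqref{err} for both errors, we get
\[
X(v_M,v_L)^2\lessapprox c_M^2c_L^2Z_M\frac ML\Big((TM)^{-\eps/3}+L^{-1/20}\Big)\lesssim(TM)^{-\eps/3}c_M^2c_L^2\Big(\frac ML\Big)^{9/5}Z_M .
\]
In the last step we wrote $L^{-1/20}=(M/L)^{1/20}M^{-1/20}$. Finally,
\[
X(u_M,u_L)\le X(v_M,v_L)+X(B_M,u_L)+X(B_L,v_M).
\]
By \eqref{XB}, the last two terms are $\lessapprox(M/L)c_Mc_LZ_M^{1/3}$. Their ratio to the right-hand side of \eqref{h2} is $\lessapprox M^{1/10}Z_M^{-1/6}\le(TM)^{-1/36}$. Hence \eqref{h2} is improved as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
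Let $T\ge T_0$, with $T_0$ so large that $E_N[u](0)\le\frac12$. Since $u\in C([0,T];H^\infty)$, the ratios of the two sides in \eqref{h1} and \eqref{h2} are continuous in $T'$, uniformly in $M$ and $L$, and they vanish at $T'=0$. The left-hand side of \eqref{h0} is also continuous in $T'$. By Proposition \ref{boot} and continuity, all three bounds hold on $[0,T]$. Therefore
\[
\sup_{0\le t\le T}\|u(t)\|_{H^s}^2\lesssim N^{2(s-1)}\sup_{0\le t\le T}\big(\|u(t)\|_{H^1}^2+E_N[u](t)\big)\lesssim T^{2(s-1)(1/5+\eps)}.
\]
Take $T=\max(t,T_0)$ and $\eps\le\delta/(s-1)$. Negative times follow by complex conjugation. The constants depend only on $s$, $\delta$ and $\|u_0\|_{H^s}$, so the bound extends from smooth data to all of $H^s$.
\end{proof}

\begin{remark}\label{loss}
The exponent $\frac25$ comes from the first term in \eqref{G}, which is the force exerted by the potential $V$ on a dyadic piece. We know $\partial_xV$ only in $L^2_{t,x}$, so we need $T^{1/3}Z^{1/6}\ll Z$, that is, $Z\gg T^{2/5}$. The term $\|\mu\|_{L^2_t}^2$ in \eqref{mu2} has the same size. A subpolynomial bound by this method would require controlling both terms with a loss of only $T^{0+}$.
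\end{remark}

\begin{thebibliography}{99}
\bibitem{B1} J. Bourgain, On the growth in time of higher Sobolev norms of smooth solutions of Hamiltonian PDE, Int. Math. Res. Not. (1996), 277--304.
\bibitem{B2} J. Bourgain, Problems in Hamiltonian PDE's, Geom. Funct. Anal., Special Volume (2000), 32--56.
\bibitem{Ch} X. Chen, Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus, arXiv:2611.24906.
\bibitem{CGT1} J. Colliander, M. Grillakis, N. Tzirakis, Improved interaction Morawetz inequalities for the cubic nonlinear Schr\"odinger equation on $\R^2$, arXiv:math/0703606.
\bibitem{CGT2} J. Colliander, M. Grillakis, N. Tzirakis, Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations, Comm. Pure Appl. Math. 62 (2009), 920--968.
\bibitem{CKSTT1} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, Comm. Pure Appl. Math. 57 (2004), 987--1014.
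\bibitem{CKSTT2} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Resonant decompositions and the $I$-method for the cubic nonlinear Schr\"odinger equation on $\R^2$, Discrete Contin. Dyn. Syst. 21 (2008), 665--686.
\bibitem{CKSTT3} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, Invent. Math. 181 (2010), 39--113.
\bibitem{DY} M. Deng, K. Yang, On the growth of high Sobolev norms of the cubic nonlinear Schr\"odinger equation on $\R\times\T$, arXiv:2302.00249.
\bibitem{DDMYY} Y. Deng, B. Di, J. Ma, D. Yan, K. Yang, Long-time Strichartz estimates on 3D waveguide with applications, arXiv:2601.20392.
\bibitem{HPTV} Z. Hani, B. Pausader, N. Tzvetkov, N. Visciglia, Modified scattering for the cubic Schr\"odinger equation on product spaces and applications, Forum Math. Pi 3 (2015), e4.
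\bibitem{IT} M. Ifrim, D. Tataru, Global solutions for 1D cubic defocusing dispersive equations: Part I, arXiv:2205.12212.
\bibitem{L} G. Liu, Modified scattering for the cubic Schr\"odinger equation small data solution on product space, arXiv:1803.01921.
\bibitem{PV} F. Planchon, L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.
\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, Comm. Pure Appl. Math. 38 (1985), 685--696.
\bibitem{So} V. Sohinger, Bounds on the growth of high Sobolev norms of solutions to nonlinear Schr\"odinger equations on $\R$, arXiv:1003.5707.
\bibitem{St} G. Staffilani, On the growth of high Sobolev norms of solutions for KdV and Schr\"odinger equations, Duke Math. J. 86 (1997), 109--142.
\bibitem{SZ} Q. Su, Z. Zhao, Global well-posedness and scattering for the three-dimensional defocusing cubic Schr\"odinger equation in $H^s$, $s>\frac12$, arXiv:2609.24830.
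\bibitem{T} H. Takaoka, On the growth of Sobolev norm for the cubic NLS on two dimensional product space, J. Differential Equations 394 (2024), 296--319.
\bibitem{TT} H. Takaoka, N. Tzvetkov, On 2D nonlinear Schr\"odinger equations with data on $\R\times\T$, J. Funct. Anal. 182 (2001), 427--442.
\bibitem{TV} N. Tzvetkov, N. Visciglia, Well-posedness and scattering for nonlinear Schr\"odinger equations on $\R^d\times\T$ in the energy space, Rev. Mat. Iberoam. 32 (2016), 1163--1188.
\end{thebibliography}
\end{document}
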